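# Independence of the Arities of Relational Parametricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how relational parametricity for System F depends on the arity of the relations. The abstraction theorem holds in every arity, so there is one parametricity schema for each $n\ge1$. Our main result is that these schemas are completely independent: for every nonempty set $S$ of positive integers, there is a model in which $n$-ary parametricity holds exactly when $n\in S$. In particular, binary parametricity implies neither unary nor ternary parametricity, and it does not follow from all the other arities together. The parametric PER model of Bainbridge, Freyd, Scedrov and Scott turns out to be parametric in no finite arity other than two. The proof adapts the argument by which de Jong and Escardó show that nontrivial complete posets are large. We use it to define subsingleton types that detect the arity of a relation. We also show that dinaturality, even together with initiality of the encoded inductive types, implies parametricity in no finite arity.

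## 1 Introduction

We study the role of arity in relational parametricity. By $n$-ary parametricity we mean the assertion that every element of a polymorphic type preserves all $n$-ary relations. Reynolds [9] formulated the binary case, which is the one built into the standard parametric model [2] and the logic of Plotkin and Abadi [8]. But the terms of System F preserve relations of every arity, so each arity gives an equally well motivated axiom schema. The question of how these schemas compare goes back to the first axiomatic treatments of parametricity [1, 8, 11]. They are known to agree on encoded data types [11, 14]. To our knowledge, the question for arbitrary types has remained open.

Our main result answers it for all finite arities. For every nonempty set $S$ of arities we construct a model $\mathcal M_S$ of System F such that, for finite $n$,
$$\mathcal M_S\text{ satisfies $n$-ary parametricity}\iff n\in S$$
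(Theorem 27). Hence no schema follows from all the others, and raising the arity does not give a stronger principle. Each arity $n$ is separated from the rest by a single closed type $\Theta_n$, which is inhabited in $\mathcal M_S$ exactly when $n\notin S$.

Secondly, we consider dinaturality, the other notion of uniformity proposed in [2]. It follows from binary parametricity [8]. We show that the converse fails, and that dinaturality implies none of the schemas (Theorem 31).

Our method comes from the work of de Jong and Escardó [5] on predicative order theory. Given $x\sqsubseteq y$ in a complete poset, they use a proposition $P$ as a switch: the supremum of $x$ and $P$ many copies of $y$ is $y$ if $P$ holds, and $x$ if it fails. If $x\ne y$, this places a copy of the $\neg\neg$-stable propositions inside the poset. A complete poset with no room for such a copy must therefore be trivial.

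We use this obstruction to construct subsingletons. A partial equivalence relation has no room for the stable propositions, because realizers cannot inspect types. As a result, for $n\geq 2$, the type $T_n(Q)$ of lists of $n$ partial elements of $Q$, at most one of them undefined, collapses to a subsingleton. The collapse proceeds by switching off one entry at a time. A relation, however, can switch off a different entry in each of its components, and so it can switch off all entries precisely when its arity is at least $n$. Comparing $T_n$ with $T_{n+1}$ then isolates the arity $n$.

Our metatheory is classical set theory with choice. The models validate excluded middle for formulas, so the independence results apply to both the classical and the intuitionistic version of the logic.

**Related work.** The closest earlier result is due to Takeuti [11], who proved in the logic of Plotkin and Abadi that parametricities of different arities are equivalent for recursive types. Wadler [14] relates the unary and binary cases for the natural numbers. Bernardy and Lasson [4] obtain the $(n+1)$-ary parametricity translation from the $n$-ary one and realizability. Their result concerns translations of terms, whereas the schemas concern arbitrary elements of a model.

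Arity is known to matter elsewhere. Sieber [10] uses relations of higher arity to exclude parallel functions from the Scott model of PCF. Thamsborg, Birkedal and Yang [12] give implications of separation logic that are valid for $n$-ary but not for $(n+1)$-ary relations. In those settings higher arities subsume lower ones, which we show is not so for System F.

The models $\mathcal M_S$ are the direct generalization of the binary construction in [2, Section 4] (see also [3]). Lists of realizers of which all but one are correct, and the pigeonhole property that distinguishes their lengths, appear in the work of Lee and van Oosten [7] on subtoposes of the effective topos. Our definition of truncation is modelled on Voevodsky's impredicative one, as presented in [6].

**Organization.** *Section 2*: The parametricity schemas and the models $\mathcal M_S$. *Section 3*: The types $T_n$, their collapse and their action on relations. *Section 4*: A definable truncation and a relative form of excluded middle. *Section 5*: Independence of the arities. *Section 6*: Comparison with dinaturality. *Section 7*: Conclusion and open questions.

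## 2 Models and Arities

The types of System F are built from variables using $\to$ and $\forall$. We abbreviate
$$\bot:=\forall X.X,\qquad \neg\sigma:=\sigma\to\bot,\qquad \sigma+\tau:=\forall Z.(\sigma\to Z)\to(\tau\to Z)\to Z,$$
and write $\mathsf{inl}$ and $\mathsf{inr}$ for the usual injections.

### 2.1 The Parametricity Schemas

The logic of [8] has equations between terms and applications of relation variables as atomic formulas, and quantifies over elements, types and relations. Its basic axioms are those of equality, extensional $\beta\eta$-conversion and comprehension for relations. We write $\mathsf L$ for this logic with relation variables of all finite arities and without any parametricity axiom.

Given $n$-ary relations $\vec R$ for the free variables of a type $\tau$, the relation $\tau[\vec R]$ is defined by the usual clauses. Functions are related if they take related arguments to related results. Polymorphic elements are related if their instances are related for every choice of $n$ types and every relation between them. The diagonal $\Delta_Y$ is the relation $y_1=\dots=y_n$, which always holds if $n=1$.

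**Definition 1** (Parametricity, $\mathsf{Par}_n$)**.** For $n\ge 1$, the schema $\mathsf{Par}_n$ asserts, for each type $\tau(X,\vec Y)$, that for all $\vec Y$ and all $u:\forall X.\tau$, the $n$-tuple $(u,\dots,u)$ satisfies $(\forall X.\tau)[\Delta_{\vec Y}]$.

### 2.2 Partial Equivalence Relations

We fix a partial combinatory algebra $\mathbb A$ with two distinct elements $\underline1$ and $\underline2$, for instance the natural numbers with Kleene application. We use only the following standard facts [13, Chapter 1]. There is a combinator $\mathsf k$ with $\mathsf k\,a\,b=a$. Abstractions $\lambda x.t$ are always defined, and $(\lambda x.t)\,a=t[a/x]$ whenever the right-hand side is defined. Finite lists have codes $\langle x_1,\dots,x_n\rangle$ with projections $\pi_j$. We write $\star$ for an arbitrary fixed element of $\mathbb A$.

**Definition 2** (PER, subsingleton)**.**

1. A *PER* $A$ is a symmetric and transitive relation $\sim_A$ on $\mathbb A$. Its *domain* is $|A|:=\{a\mid a\sim_A a\}$, and $A$ is *inhabited* if $|A|\neq\emptyset$.
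2. The PER $A\to B$ relates $f$ and $g$ if, whenever $a\sim_A a'$, both $fa$ and $ga'$ are defined and $fa\sim_B ga'$.
3. A *subsingleton* is a PER of the form $[D]:=D\times D$ with $D\subseteq\mathbb A$. We put $\mathbf 0:=[\emptyset]$ and $\mathbf 1:=[\mathbb A]$.

Note that $(\mathbf 0\to B)=\mathbf 1$, and that $A\to B$ is a subsingleton if $B$ is.

An *arity* is a nonzero cardinal $\kappa$. We apply families $(a_i)_{i<\kappa}$ of elements of $\mathbb A$ to each other componentwise, and write $\bar a$ for the constant family with value $a$.

**Definition 3** (Relation, full, diagonal)**.**

1. A *$\kappa$-ary relation* $R$ consists of PERs $R_i$ for $i<\kappa$, its *components*, and a subset of $\prod_i|R_i|$, also written $R$. The subset must be *saturated*: if $a\in R$ and $a_i\sim_{R_i}b_i$ for all $i$, then $b\in R$.
2. The relation is *full* if this subset is all of $\prod_i|R_i|$.
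3. The relation $R\to R'$ has components $R_i\to R'_i$ and consists of those $f\in\prod_i|R_i\to R'_i|$ with $fa\in R'$ for all $a\in R$.
4. The *diagonal* $\Delta^\kappa_A$ has all components $A$ and consists of those $a$ with $a_i\sim_A a_{i'}$ for all $i,i'$.

Saturation immediately gives the following.

**Lemma 4.** *A nonempty relation whose components are subsingletons is full.*

### 2.3 The Models

From now on, $S$ is a nonempty set of arities. We let $\eta$ range over assignments of PERs to type variables. We let $\rho$ range over assignments of relations of a common arity, which need not belong to $S$, and write $\rho_i$ for the assignment of $i$-th components.

**Definition 5** (The model $\mathcal M_S$)**.** By simultaneous recursion on $\tau$, we define a PER $[\![\tau]\!]\eta$ and a relation $[\![\tau]\!]\rho$ with components $[\![\tau]\!]\rho_i$. Variables are interpreted by the assignment, and arrows by Definitions 2 and 3. The PER $[\![\forall X.\tau]\!]\eta$ relates $a$ and $b$ if

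- **(a)** they are related by $[\![\tau]\!]\eta[A/X]$ for every PER $A$, and
- **(b)** $\bar a,\bar b\in[\![\tau]\!]\Delta^\kappa_\eta[R/X]$ for every $\kappa\in S$ and every $\kappa$-ary relation $R$.

The relation $[\![\forall X.\tau]\!]\rho$ consists of those $a\in\prod_i|[\![\forall X.\tau]\!]\rho_i|$ that lie in $[\![\tau]\!]\rho[R/X]$ for every relation $R$ of the same arity as $\rho$.

For a type $\tau(X)$ we usually write $\tau(A)$ and $\tau(R)$ for its interpretations at a PER $A$ and at a relation $R$. Over the natural numbers, $\mathcal M_{\{2\}}$ is the parametric PER model of [2]. We verify that the construction works for every $S$.

**Lemma 6** (Identity extension)**.** *If $\kappa\in S$, then $[\![\tau]\!]\Delta^\kappa_\eta=\Delta^\kappa_{[\![\tau]\!]\eta}$.*

*Proof.* We use induction on $\tau$, the case of a variable being trivial. For arrows we need $(\Delta_A\to\Delta_B)=\Delta_{A\to B}$. If $f$ is in the former and $a\sim_A a'$, then applying $f$ to $\bar a$ gives $f_ia\sim f_{i'}a\sim f_{i'}a'$. The other inclusion is immediate.

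Suppose that $a\in[\![\forall X.\tau]\!]\Delta_\eta$. Taking $R=\Delta_A$ and using the induction hypothesis shows that any two members $a_i,a_{i'}$ satisfy (a). They satisfy (b) because they lie in the domain. Conversely, suppose that all the $a_i$ are related in $[\![\forall X.\tau]\!]\eta$. Then $\overline{a_0}\in[\![\tau]\!]\Delta_\eta[R/X]$ for every $R$ by (b), and $a$ lies in the same relation by (a) and saturation. ∎

**Lemma 7** (Substitution)**.** *We have $[\![\tau[\sigma/X]]\!]\eta=[\![\tau]\!]\eta[[\![\sigma]\!]\eta/X]$, and likewise for assignments $\rho$ of any arity.*

*Proof.* We use simultaneous induction on $\tau$. The only step that is not immediate is condition (b). It requires $[\![\sigma]\!]\Delta^\kappa_\eta=\Delta^\kappa_{[\![\sigma]\!]\eta}$ for $\kappa\in S$, which is Lemma 6. ∎

**Lemma 8** (Soundness)**.** *Let $x_1:\sigma_1,\dots,x_m:\sigma_m\vdash t:\tau$, and let $t^\circ$ be $t$ with its types erased.*

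1. *If $c_j\sim c'_j$ in $[\![\sigma_j]\!]\eta$ for all $j$, then $t^\circ(\vec c)$ and $t^\circ(\vec c\,')$ are defined and related in $[\![\tau]\!]\eta$.*
2. *For $\rho$ of any arity and families $c_j\in[\![\sigma_j]\!]\rho$, we have $t^\circ(\vec c)\in[\![\tau]\!]\rho$.*

*Proof.* We use simultaneous induction on $t$. At each step we prove (1) first, which supplies the domain conditions in (2). Variables, abstractions and applications are immediate, and type applications follow from Lemma 7.

Consider a type abstraction $\Lambda X.t$. Condition (a) and statement (2) are instances of the induction hypothesis. For condition (b), let $\kappa\in S$. As $X$ is not free in $\sigma_j$, Lemma 6 gives $\overline{c_j}\in[\![\sigma_j]\!]\Delta^\kappa_\eta[R/X]$, and similarly for $c'_j$. So (b) follows from statement (2) for $t$. ∎

**Proposition 9.** *The structure $\mathcal M_S$ is a model of $\mathsf L$ with excluded middle, and satisfies $\mathsf{Par}_n$ for every finite $n\in S$.*

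*Proof.* Let types range over PERs and elements over equivalence classes. Let relation variables range over the relations of Definition 3, which amount to arbitrary sets of tuples of classes. Formulas receive their classical truth values, so comprehension and excluded middle hold.

By Lemma 8 every term has a value, and the value of an abstraction acts as its body prescribes. Functions are determined by their values and polymorphic elements by their instances. Together with Lemma 7, this gives extensional $\beta\eta$-conversion. By induction on $\tau$, the formula $\tau[\vec R]$ denotes the relation of Definition 5. Hence $\mathsf{Par}_n$ for $n\in S$ is condition (b). ∎

We will need to know that certain realizers not given by terms belong to the model. The next lemma provides this.

**Lemma 10.** *Let $\tau$ be $\forall P_1\dots\forall P_m.\,\sigma_1\to\dots\to\sigma_l\to Z$, where $Z$ is a variable other than the $P_j$. If $\eta(Z)$ is a subsingleton, then $[\![\tau]\!]\eta$ is the intersection of the PERs $[\![\sigma_1\to\dots\to\sigma_l\to Z]\!]\eta[\vec A/\vec P]$ over all $\vec A$.*

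*Proof.* If $\rho(Z)$ is full, then so is the interpretation at $\rho$ of every type of this shape. Indeed, $R\to R'$ is full if $R'$ is, and the clause for $\forall$ preserves fullness by (a). The diagonals of $\eta(Z)$ are full, so at each of the $m$ quantifiers condition (b) follows from condition (a). ∎

## 3 Subsingletons That Detect Arity

This section contains the central construction. We set up propositions that act as switches in Section 3.1, use them to collapse a type of partial lists in Section 3.2, and compute the action of this type on relations in Section 3.3.

### 3.1 Propositions as Switches

Negated types play the role of the $\neg\neg$-stable propositions.

**Lemma 11.** *The PER $[\![\neg\sigma]\!]\eta$ is $\mathbf 0$ if $[\![\sigma]\!]\eta$ is inhabited, and $\mathbf 1$ otherwise. The relation $[\![\neg\sigma]\!]\rho$ is always full.*

*Proof.* Condition (a) with $A=\mathbf 0$ gives $[\![\bot]\!]=\mathbf 0$, and the first claim follows. If some component of $[\![\neg\sigma]\!]\rho$ is $\mathbf 0$, then the product of the domains is empty and there is nothing to prove. Otherwise all components of $[\![\sigma]\!]\rho$ are $\mathbf 0$. Since arities are nonzero, $[\![\sigma]\!]\rho$ is then empty, and the condition defining $[\![\neg\sigma]\!]\rho$ is vacuous. ∎

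**Definition 12** (Switches, $N_j$)**.** Given type variables $\vec P=P_1,\dots,P_n$, we put
$$N_j:=\neg\neg(P_1\to\dots\to P_{j-1}\to P_j)\qquad(1\le j\le n).$$
An assignment of PERs to $\vec P$ *switches off* $j$ if it interprets $N_j$ as $\mathbf 0$. Otherwise it interprets $N_j$ as $\mathbf 1$.

**Lemma 13.** *Every assignment switches off at most one index, and every index is switched off by some assignment.*

*Proof.* The PER $P_1\to\dots\to P_{j-1}\to P_j$ is inhabited by a constant function if $P_j$ is inhabited or some earlier $P_l$ is empty. It is empty otherwise. So $j$ is switched off exactly when it is the least index with $P_j=\mathbf 0$. ∎

### 3.2 The Collapse of Partial Lists

A partial element of $Q$ is a proposition $N$ together with a map $N\to Q$. We consider lists of partial elements whose domains of definition are the switches, and hide $\vec P$ by the usual encoding of existential types.

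**Definition 14** (Partial lists, $T_n$)**.** For $n\ge1$ we define the types
$$C_n(Q,Z):=\forall\vec P.\,(N_1\to Q)\to\dots\to(N_n\to Q)\to Z,$$
$$T_n(Q):=\forall Z.\,C_n(Q,Z)\to Z,$$
and the realizers
$$\mathsf{pack}_n:=\lambda x_1\dots x_n\,c.\;c\,x_1\dots x_n,\qquad \mathsf{list}_n:=\lambda x_1\dots x_n.\langle x_1,\dots,x_n\rangle,$$
$$\mathsf{unit}_n:=\lambda a.\;\mathsf{pack}_n\,(\mathsf k a)\dots(\mathsf k a).$$

Note that $\mathsf{pack}_n$ is the erasure of the closed term
$$\Lambda Q\,\vec P.\lambda\vec x.\Lambda Z.\lambda c.\;c\,\vec P\,\vec x\;:\;\forall Q.\forall\vec P.\,(N_1\to Q)\to\dots\to(N_n\to Q)\to T_n(Q).$$

**Definition 15** (Admissible list)**.** Let $Q$ be a PER. A list $x_1,\dots,x_n$ in $\mathbb A$ is *admissible for $Q$* if all its entries, with at most one exception, lie in $|\mathbf 1\to Q|$.

Since $|\mathbf 0\to Q|=\mathbb A$, Lemma 13 shows that a list is admissible if and only if some assignment to $\vec P$ gives $x_j\in|N_j\to Q|$ for all $j$.

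**Lemma 16** (Packing and unpacking)**.** *Let $Q$ be a PER.*

1. *If $\vec x$ is admissible for $Q$, then $\mathsf{pack}_n\,\vec x\in|T_n(Q)|$. In particular, $\mathsf{unit}_n\,a\in|T_n(Q)|$ for all $a\in|Q|$.*
2. *If $t\in|T_n(Q)|$, then $t\,\mathsf{list}_n$ is defined and codes a list that is admissible for $Q$.*

*Proof.* The first claim follows from Lemma 8 for the term above. For the second, let $Z$ be the subsingleton whose domain is the set of codes of admissible lists. By Lemma 10 we have $\mathsf{list}_n\in|C_n(Q,Z)|$, and hence $t\,\mathsf{list}_n\in|Z|$. ∎

**Lemma 17** (Interpolation)**.** *Let $Q$ and $Z$ be PERs, let $a\in|Q|$ and let $c\in|C_n(Q,Z)|$. Every list $\vec x$ that is admissible for $Q$ satisfies*
$$c\,x_1\dots x_n\;\sim_Z\;c\,(\mathsf ka)\dots(\mathsf ka).$$

*Proof.* Suppose that all entries other than the $j$-th lie in $|\mathbf 1\to Q|$. Instantiate $\vec P$ by an assignment that switches off $j$. Then $N_j\to Q$ is $\mathbf 1$ and so relates $x_j$ to $\mathsf ka$. Hence replacing $x_j$ by $\mathsf ka$ does not change the $Z$-class of $c\,\vec x$.

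We apply this first to the exceptional entry, if there is one. After that all entries lie in $|\mathbf 1\to Q|$, and we can replace the others one by one. ∎

**Remark 18.** This is where the argument of [5, Section 3.3] enters. The list with its $j$-th entry undefined lies below the total list, and letting $N_j$ vary joins the two by a family indexed by stable propositions, as the map $P\mapsto\bigvee\delta_{x,y,P}$ does there. In [5], distinct endpoints make the stable propositions a retract of the poset. Here the whole family has the single realizer $c\,\vec x$, so its endpoints coincide.

**Proposition 19** (Collapse)**.** *If $n\ge2$, then $T_n(Q)$ is a subsingleton for every PER $Q$.*

*Proof.* Let $t,t'\in|T_n(Q)|$. Both satisfy (b), so we only have to check (a). Since $n\ge2$, Lemma 16(2) shows that there is some $a\in|Q|$.

Let $Z$ be a PER and let $c\sim c'$ in $C_n(Q,Z)$. Let $Z'$ be the subsingleton whose domain is the $Z$-class of $c\,(\mathsf ka)\dots(\mathsf ka)$. By Lemma 17, $c$ sends every admissible list into $|Z'|$, so $c\in|C_n(Q,Z')|$ by Lemma 10. Instantiating $t$ and $t'$ at $Z'$ shows that $tc$ and $t'c$ lie in $|Z'|$. Therefore $tc\sim_Z t'c\sim_Z t'c'$. ∎

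### 3.3 Counting Components

For $n\ge2$, the PERs $T_n(Q)$ are thus all subsingletons, inhabited exactly when $Q$ is. Their actions on relations are nevertheless different.

**Proposition 20** (Counting)**.** *Let $n\ge1$ and let $R$ be a $\kappa$-ary relation with inhabited components. Then $T_n(R)$ is nonempty if and only if $R$ is nonempty or $\kappa\ge n$.*

*Proof.* Let $a\in\prod_i|R_i|$, and assign any $\kappa$-ary relations to $\vec P$. The family $(\mathsf ka_i)_i$ lies in $N_j\to R$ if $a\in R$, and also if the relation $N_j$ is empty. If it lies in $N_j\to R$ for every $j$, then $(\mathsf{unit}_n\,a_i)_i\in T_n(R)$ by Lemma 8(2) for $\mathsf{pack}_n$. This shows that $T_n(R)$ is nonempty if $R$ is.

Suppose next that $\kappa\ge n$, and choose a surjection $s:\kappa\to\{1,\dots,n\}$. Assign empty relations to $\vec P$, with components chosen by Lemma 13 so that the $i$-th components switch off $s(i)$. Then every $N_j$ has a component $\mathbf 0$ and is therefore empty. So again $T_n(R)$ is nonempty.

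Finally, suppose that $R$ is empty and $\kappa<n$. Let $E$ be the empty $\kappa$-ary relation with all components $\mathbf 1$, and put $c:=\lambda x_1\dots x_n.\star$. By Lemma 10, $c\in|C_n(R_i,\mathbf 1)|$ for all $i$. We claim that $\bar c\in C_n(R,E)$.

Assign arbitrary $\kappa$-ary relations to $\vec P$. Each of the $\kappa$ components switches off at most one index, so some index $j$ is switched off by none. By Lemma 11 the relation $N_j$ is then nonempty, so $N_j\to R$ is empty. Thus $\bar c$ has no list of related arguments, and the claim holds vacuously. Any $t\in T_n(R)$ would now give $t\,\bar c\in E$, so $T_n(R)$ is empty. ∎

## 4 Truncation and Excluded Middle

By Proposition 20, passing from $T_n(U)$ to $T_{n+1}(U)$ is obstructed by relations of arity $n$ only. To realize this passage, we add a hypothesis from which an element of $|U|$ can be computed, but which puts no constraint on a relation with inhabited components. We first show that a truncation which retains realizers is definable.

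**Definition 21** (Truncation)**.** We put $\|U\|:=\forall Q.\,(U\to T_2(Q))\to T_2(Q)$.

**Lemma 22.**

1. *The PER $\|U\|$ is a subsingleton for every PER $U$.*
2. *If $R$ is a nonempty relation, then $\|R\|$ is full.*
3. *There is $\mathsf{ex}\in\mathbb A$ such that $\mathsf{ex}\,h$ is defined and lies in $|U|$ for every PER $U$ and every $h$ in the domain of $\|U\|$.*

*Proof.* (1) By Proposition 19, each $(U\to T_2(Q))\to T_2(Q)$ is a subsingleton. So any two elements of the domain of $\|U\|$ satisfy (a), and they satisfy (b) by assumption.

(2) Lemma 8(2) for the term $\lambda a.\Lambda Q.\lambda f.fa:U\to\|U\|$ shows that $\|R\|$ is nonempty. It is full by (1) and Lemma 4.

(3) Define
$$f:=\lambda a.\;\mathsf{pack}_2\,(\mathsf k\langle\underline1,a\rangle)\,(\mathsf k\langle\underline2,a\rangle),\qquad \mathsf{ex}:=\lambda h.\;\pi_2\big(\pi_1(h\,f\,\mathsf{list}_2)\,\star\big).$$
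Given $U$ and $b\in\{1,2\}$, let $Q_b$ be the subsingleton with domain $\{\langle\underline b,a\rangle\mid a\in|U|\}$. For $a\in|U|$, the list $\mathsf k\langle\underline1,a\rangle,\ \mathsf k\langle\underline2,a\rangle$ is admissible both for $Q_1$ and for $Q_2$. By Lemma 16(1) and Proposition 19 we get $f\in|U\to T_2(Q_b)|$ for both $b$.

Now let $h$ be in the domain of $\|U\|$. Then $hf\in|T_2(Q_b)|$ for both $b$. By Lemma 16(2), $h\,f\,\mathsf{list}_2$ codes a list $y_1,y_2$ that is admissible for both $Q_1$ and $Q_2$. So one of its entries lies in $|\mathbf 1\to Q_1|$ and one lies in $|\mathbf 1\to Q_2|$. These sets are disjoint, so each of the two entries lies in one of them. In particular, $y_1\star=\langle\underline b,a\rangle$ for some $b$ and some $a\in|U|$, and $\mathsf{ex}\,h=a$. ∎

The realizer $\mathsf{ex}$ need not respect equivalence, so it does not define a map $\|U\|\to U$. We will only use it on the way to a subsingleton, where this does not matter.

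**Definition 23** (Relative excluded middle)**.** We put $\mathsf{EM}(U):=\forall X.\,\|X+(X\to U)\|$.

A realizer cannot decide whether $X$ is inhabited, so it can only establish $\mathsf{EM}(U)$ by providing an element of $U$. This is the familiar uniformity argument of realizability. Relations, on the other hand, are classically either empty or nonempty.

**Proposition 24.**

1. *There is $\mathsf{wit}\in\mathbb A$ such that $\mathsf{wit}\,g$ is defined and lies in $|U|$ for every PER $U$ and every $g\in|\mathsf{EM}(U)|$.*
2. *If $R$ is a relation of any arity with inhabited components, then $\mathsf{EM}(R)$ is nonempty.*

*Proof.* (1) Let $g\in|\mathsf{EM}(U)|$. By Lemmas 7 and 22(3), $\mathsf{ex}\,g\in|X+(X\to U)|$ for every PER $X$. Put $\iota_b:=\lambda x.\langle\underline b,x\rangle$, and let $Z_X$ be the subsingleton with domain
$$\{\langle\underline1,x\rangle\mid x\in|X|\}\;\cup\;\{\langle\underline2,y\rangle\mid y\in|X\to U|\}.$$
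Instantiating the sum at $Z_X$ shows that $v:=\mathsf{ex}\,g\,\iota_1\,\iota_2$ lies in $|Z_X|$ for every $X$. Taking $X=\mathbf 0$, we see that $v$ has the form $\langle\underline2,y\rangle$. Taking $X=\mathbf 1$, we then see that $y\in|\mathbf 1\to U|$. So we can put $\mathsf{wit}:=\lambda g.\;\pi_2(\mathsf{ex}\,g\,\iota_1\,\iota_2)\,\star$.

(2) Choose $u_i\in|R_i|$. Lemma 8(1) for
$$u:U\;\vdash\;\Lambda X.\Lambda Q.\lambda f.\,f(\mathsf{inr}(\lambda x.u)):\mathsf{EM}(U)$$
gives elements $g_i\in|\mathsf{EM}(R_i)|$. We claim that $(g_i)_i\in\mathsf{EM}(R)$.

Let $R'$ be any relation of the same arity. Either $R'$ is nonempty, or it is empty and $(\mathsf ku_i)_i$ lies in $R'\to R$. In both cases $R'+(R'\to R)$ is nonempty, by Lemma 8(2) for $\mathsf{inl}$ or $\mathsf{inr}$. By Lemma 22(2), the relation $\|R'+(R'\to R)\|$ is full, so it contains $(g_i)_i$. ∎

## 5 Independence of the Arities

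We now combine the two previous sections to obtain a type that is sensitive to exactly one arity.

**Definition 25** (Separating type, $\Theta_n$)**.** For $n\ge1$, we define the closed type
$$\Theta_n:=\forall U.\;\mathsf{EM}(U)\to T_n(U)\to T_{n+1}(U).$$

**Theorem 26.** *The following hold in $\mathcal M_S$ for every finite $n\ge1$.*

1. *The $n$-ary relation interpreting $\Theta_n$ is empty.*
2. *The PER interpreting $\Theta_n$ is inhabited if and only if $n\notin S$.*

*Proof.* (1) Let $E$ be the empty $n$-ary relation with all components $\mathbf 1$. Then $\mathsf{EM}(E)$ is nonempty by Proposition 24(2). By Proposition 20, $T_n(E)$ is nonempty and $T_{n+1}(E)$ is empty. Hence no family lies in $\mathsf{EM}(E)\to T_n(E)\to T_{n+1}(E)$.

(2) If $n\in S$, then the constant family of any inhabitant would contradict (1), by condition (b). So suppose that $n\notin S$. We show that
$$\theta_n:=\lambda g\,t.\;\mathsf{unit}_{n+1}(\mathsf{wit}\,g)$$
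inhabits $\Theta_n$.

For (a), let $U$ be a PER. If $g\in|\mathsf{EM}(U)|$, then $\theta_n\,g\,t\in|T_{n+1}(U)|$ for every $t$, by Proposition 24(1) and Lemma 16(1). Since $n+1\ge2$, all these values are related by Proposition 19.

For (b), let $\kappa\in S$, let $R$ be a $\kappa$-ary relation, and take families $g\in\mathsf{EM}(R)$ and $t\in T_n(R)$. The components of $R$ are inhabited, because $\mathsf{wit}\,g_i\in|R_i|$. As $T_n(R)$ is nonempty, Proposition 20 says that $R$ is nonempty or $\kappa\ge n$. But $\kappa\ne n$, so $R$ is nonempty or $\kappa\ge n+1$. By Proposition 20 again, $T_{n+1}(R)$ is nonempty. It is therefore full by Proposition 19 and Lemma 4, and so it contains $(\theta_n\,g_i\,t_i)_i$. ∎

**Theorem 27.** *For every nonempty set $S$ of arities and every finite $n\ge1$, the model $\mathcal M_S$ satisfies $\mathsf{Par}_n$ if and only if $n\in S$.*

*Proof.* If $n\in S$, this is Proposition 9. If $n\notin S$, then by Theorem 26 the type $\Theta_n$ has an element whose constant $n$-tuple is not related. So the instance of $\mathsf{Par}_n$ at $\Theta_n$ fails. ∎

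**Corollary 28.**

1. *For each $n\ge1$, the schema $\mathsf{Par}_n$ is not derivable in $\mathsf L$ from excluded middle and all the schemas $\mathsf{Par}_m$ with $m\ne n$.*
2. *The parametric PER model of [2] satisfies $\mathsf{Par}_n$ only for $n=2$.*
3. *The equation $\lambda x^{\Theta_n}.\mathsf{true}=\lambda x^{\Theta_n}.\mathsf{false}$ holds in $\mathcal M_S$ if and only if $n\in S$. Thus distinct sets of finite arities give models with distinct equational theories on closed terms.*

*Proof.* For (1) and (2), apply Theorem 27 to $S=\{m\ge1\mid m\ne n\}$ and to $S=\{2\}$. For (3), the Church booleans are distinct in $\mathcal M_S$, as we see by instantiating them at the identity PER on $\mathbb A$ and applying them to $\underline1$ and $\underline2$. So the equation holds exactly when $\Theta_n$ is empty, and Theorem 26(2) applies. ∎

## 6 Dinaturality and Initial Algebras

Parametricity is often used only through its categorical consequences. We show that two of the principal ones are available in every arity $\kappa\ge2$, by adapting the binary arguments of [8]. It follows that they do not characterize parametricity.

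Suppose that $X$ occurs only negatively and $Y$ only positively in $\tau(X,Y)$, which may have further free variables. Recursion on $\tau$ gives the usual System F term sending $p:X'\to X$ and $q:Y\to Y'$ to $\tau(p,q):\tau(X,Y)\to\tau(X',Y')$. It preserves identities and composition up to $\beta\eta$-conversion.

If $X$ occurs only positively in $\tau(X)$, then $\mu:=\forall X.(\tau(X)\to X)\to X$ carries a definable algebra structure $\mathsf{in}:\tau(\mu)\to\mu$. For every algebra $\beta:\tau(B)\to B$, the map $\mathsf{fold}_\beta:=\lambda m.\,m\,B\,\beta$ is a homomorphism, again by conversion.

**Definition 29** (Dinaturality, initiality)**.**

1. *Dinaturality* asserts that $\tau(\mathrm{id}_A,f)(u\,A)=\tau(f,\mathrm{id}_B)(u\,B)$ for all $u:\forall X.\tau(X,X)$ and $f:A\to B$.
2. *Initiality* asserts that $\mathsf{fold}_\beta$ is the only homomorphism from $(\mu,\mathsf{in})$ to $(B,\beta)$.

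**Proposition 30.** *If $S$ contains an arity $\kappa\ge2$, then $\mathcal M_S$ satisfies dinaturality and initiality.*

*Proof.* We interpret any further free variables by diagonals, and write equality for equality of classes. Given $f\in|A\to B|$, let $R$ be the $\kappa$-ary relation with components $A,B,B,\dots$ consisting of those $c$ with $c_i=fc_0$ for all $i>0$. Then
$$p:=(\mathrm{id},f,f,\dots)\in\Delta_A\to R\qquad\text{and}\qquad q:=(f,\mathrm{id},\mathrm{id},\dots)\in R\to\Delta_B.$$

For dinaturality, we have $\bar u\in\tau(R,R)$ by condition (b). By Lemma 8(2), the family $(\tau(p_i,q_i)\,u)_i$ lies in $\tau(\Delta_A,\Delta_B)$, which is a diagonal by Lemma 6. Comparing the components $0$ and $1$ gives the required equation.

For initiality, suppose that $f$ is a homomorphism from $(A,\alpha)$ to $(B,\beta)$. If $c\in\tau(R)$, then $(\tau(q_i)\,c_i)_i$ lies in the diagonal $\tau(\Delta_B)$. So for $i>0$ we have $c_i=\tau(f)\,c_0$, and hence $\beta c_i=f(\alpha c_0)$. Thus $(\alpha,\beta,\beta,\dots)\in\tau(R)\to R$, and condition (b) for the elements of $\mu$ yields
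$$f\circ\mathsf{fold}_\alpha=\mathsf{fold}_\beta .$$
Taking $\alpha=\mathsf{in}$ and $f=\mathsf{fold}_\beta$ gives $(\mathsf{fold}_{\mathsf{in}}\,m)\,B\,\beta=m\,B\,\beta$ for all $m$, $B$ and $\beta$. So $\mathsf{fold}_{\mathsf{in}}=\mathrm{id}$ by extensionality. The displayed equation now says that every homomorphism from $(\mu,\mathsf{in})$ to $(B,\beta)$ equals $\mathsf{fold}_\beta$. ∎

**Theorem 31.** *There is a model of $\mathsf L$ that satisfies dinaturality and initiality but refutes $\mathsf{Par}_n$ for every $n\ge1$.*

*Proof.* Take $S=\{\aleph_0\}$ in Proposition 30 and Theorem 27. ∎

## 7 Conclusion

Firstly, we have shown that there are no implications between the parametricity schemas of different finite arities: any nonempty set of them can hold while all the others fail. The proof used proposition-indexed interpolation to collapse types of partial lists, together with the observation that the relational interpretation of these types still records the length of the lists.

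Secondly, we have shown that dinaturality and the initiality of encoded inductive types can hold when every one of the schemas fails.

Several questions are not settled here. We do not know whether parametricity in all finite arities implies parametricity in countably infinite arity. The types $\Theta_n$ use nested quantifiers, and we do not know whether arities can be separated by types whose quantifiers are all outermost. Finally, Corollary 28(3) separates the equational theories of the models, but its proof uses properties of PERs, such as Lemma 11, that are not axioms of $\mathsf L$. It remains to determine whether different schemas also *prove* different equations between closed terms.

## References

1. M. Abadi, L. Cardelli and P.-L. Curien. Formal parametric polymorphism. *Theoretical Computer Science* 121:9–58, 1993.
2. E. S. Bainbridge, P. J. Freyd, A. Scedrov and P. J. Scott. Functorial polymorphism. *Theoretical Computer Science* 70:35–64, 1990.
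3. R. Bellucci, M. Abadi and P.-L. Curien. A model for formal parametric polymorphism: a PER interpretation for system R. Report LIENS-95-19, École Normale Supérieure, 1995.
4. J.-P. Bernardy and M. Lasson. Realizability and parametricity in pure type systems. In *FoSSaCS 2011*, LNCS 6604.
5. T. de Jong and M. H. Escardó. Predicative aspects of order theory in univalent foundations. In *FSCD 2021*, LIPIcs 195, article 8.
6. T. de Jong and M. H. Escardó. On small types in univalent foundations. *Logical Methods in Computer Science* 19(2), article 8, 2023.
7. S. Lee and J. van Oosten. Basic subtoposes of the effective topos. *Annals of Pure and Applied Logic* 164, 2013.
8. G. Plotkin and M. Abadi. A logic for parametric polymorphism. In *TLCA 1993*, LNCS 664, 361–375.
9. J. C. Reynolds. Types, abstraction and parametric polymorphism. In *Information Processing 83*, 513–523.
10. K. Sieber. Reasoning about sequential functions via logical relations. In *Applications of Categories in Computer Science*, Cambridge University Press, 1992.
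11. I. Takeuti. An axiomatic system of parametricity. *Fundamenta Informaticae* 33, 1998.
12. J. Thamsborg, L. Birkedal and H. Yang. Two for the price of one: lifting separation logic assertions. *Logical Methods in Computer Science* 8(3), 2012. arXiv:1208.5895.
13. J. van Oosten. *Realizability: An Introduction to its Categorical Side*. Elsevier, 2008.
14. P. Wadler. The Girard–Reynolds isomorphism (second edition). *Theoretical Computer Science* 375:201–226, 2007.
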